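\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ran}{ran}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A Short Proof of the Jacobi Decomposition\\ for Path Commuting Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Breuer--Keller decomposition of the adjacency matrix and the Laplacian on path commuting graphs into Jacobi matrices. The original statement is false without a further assumption on the edges inside the spheres. We prove it under an assumption that is also necessary, and hence for every graph for which it is true. The proof builds an orthonormal basis one sphere at a time. Under the original assumptions alone, the same construction gives block Jacobi matrices. We also show by averaging over automorphisms, in place of counting paths, that family preserving graphs are strongly path commuting.
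\end{abstract}

\section{Introduction}

Let $H$ be a selfadjoint nearest neighbor operator on a rooted graph. Sorting the vertices by their distance from the root displays $H$ as a block tridiagonal matrix. Suppose that orthonormal bases can be chosen on the spheres so that the diagonal blocks become diagonal and the other blocks have at most one nonzero entry in each row and column. Then $H$ falls apart into Jacobi matrices, each running outward through consecutive spheres, and its spectral analysis becomes a one-dimensional problem.

For spherically symmetric trees this was used in \cite{AF,Br}. The main theorem of Breuer and Keller \cite[Theorem~2.6]{BK} asserts such a decomposition for a much larger class, the \emph{path commuting} graphs. That statement needs a correction. An error in it was found by Band and Berkolaiko and is the subject of the erratum \cite{BKe}, and a counterexample is given in Subsection~\ref{ss:star} below. We therefore cannot prove the theorem as first printed.

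Our first aim is a short proof of all that is true in it. We add one commutation relation to the hypotheses and show that this relation is equivalent to the conclusion (Theorem~\ref{t:main}). In fact, the proof characterizes the decomposition among all rooted graphs (Proposition~\ref{p:criterion}), so no theorem with the same conclusion can cover more graphs. The original hypotheses by themselves give a decomposition into block Jacobi matrices (Theorem~\ref{t:block}). Our second aim is a short proof of the companion result \cite[Theorem~2.9]{BK} on family preserving graphs, which needs no correction (Theorem~\ref{t:family}).

The argument in \cite{BK} follows the Gram--Schmidt process through each cyclic subspace, inside a second induction that selects the cyclic vectors. We use instead a commuting family of operators whose joint eigenvectors remain joint eigenvectors when pushed to the next sphere. Only one step has to be examined, and orthogonality and completeness are built into the construction. The approximation argument for unbounded Laplacians is replaced by the fact that a selfadjoint operator has no proper symmetric extension.

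Several ingredients have precedents, although we prove all of them here. Identity \eqref{e:push} is the one-step form of a computation in \cite{BK}. For trees it is customary to extend a basis from sphere to sphere, see \cite{AF} and \cite[Appendix~A]{Uj}. Commutation of the operators $T^{*k}T^k$ and $T^kT^{*k}$ defines the centered operators of Morrel and Muhly \cite{MM}, who related them to weighted shifts, and manipulations like \eqref{e:comm} and Lemma~\ref{l:BM} are familiar there, see the proof of \cite[Proposition~2.1]{Gi}. For association schemes, Terwilliger \cite[Section~5]{Te} connects decompositions of the present kind, which he calls thin, with commutativity on each sphere. We have had access only to the abstract of \cite{BKe}. Our comparisons therefore refer to the proof in \cite{BK}, and we claim no priority for the additional relation or for the counterexample.

We now fix the setting. The graph $G$ is simple, connected and locally finite, with root $o$, and $S_n$ is the set of vertices at distance $n$ from $o$. We write $C_c(G)$ for the finitely supported functions and $\delta_x$ for the indicator function of a vertex $x$. The adjacency matrix and the Laplacian are
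\[
A\phi(x)=\sum_{y\sim x}\phi(y),\qquad \Delta=D-A,
\]
where $D$ is multiplication by the degree. On any such graph, $\Delta$ is essentially selfadjoint on $C_c(G)\subseteq\ell^2(G)$ \cite{KL,Wo}, and we denote its closure by $\Delta$ as well. As in \cite{BK}, we regard $A$ as an operator on $\ell^2(G)$ only when the degree is bounded, in which case $A$ is bounded. The following definition gives a name to the conclusion of \cite[Theorem~2.6]{BK}.

\begin{definition}\label{d:decomposition}
An operator $H\in\{A,\Delta\}$ has a \emph{spherical decomposition} if $\ell^2(G)$ is a finite or countable orthogonal sum $\bigoplus_r\cH_r$ with the following properties.
\begin{itemize}
\item[(i)] Each $\cH_r$ is the closed span of $\phi^r_0,H\phi^r_0,H^2\phi^r_0,\ldots$ for a vector $\phi^r_0$ supported on some sphere $S_{n(r)}$, and $H$ is the direct sum of its restrictions to the $\cH_r$.
\item[(ii)] The Gram--Schmidt process turns this sequence into vectors $\phi^r_k$ with $\supp\phi^r_k\subseteq S_{n(r)+k}$, $0\le k<\dim\cH_r$.
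\end{itemize}
\end{definition}

An automorphism of $G$ is \emph{rooted} if it fixes $o$. We also need the following notion from \cite{BK}.

\begin{definition}\label{d:family}
The graph $G$ is \emph{family preserving} if the following hold for all $n$ and all $x,y\in S_n$.
\begin{itemize}
\item[(i)] If $x,y$ share a neighbor in $S_{n+1}$, some rooted automorphism sends $x$ to $y$ and fixes every $S_m$, $m>n$, pointwise.
\item[(ii)] If $x,y$ share a neighbor in $S_{n-1}$, some rooted automorphism sends $x$ to $y$ and fixes every $S_m$, $m<n$, pointwise.
\item[(iii)] If $x\sim y$, some rooted automorphism interchanges $x$ and $y$.
\end{itemize}
\end{definition}

\subsection{A star with two matchings}\label{ss:star}

Let $G_\star$ have the vertices $o$ and $(i,n)$, where $i\in\Z/6\Z$ and $n\ge1$. Join $o$ to each $(i,1)$, and each $(i,n)$ to $(i,n+1)$. To this star of six rays add the edges
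\[
(i,1)\sim(i+1,1)\quad\text{for even } i,\qquad (i,2)\sim(i+1,2)\quad\text{for odd } i.
\]

\begin{theorem}\label{t:star}
The graph $G_\star$ has bounded degree and is family preserving and strongly path commuting. Neither $A$ nor $\Delta$ has a spherical decomposition on $G_\star$.
\end{theorem}

\subsection{Antitrees and trees with complete spheres}

The applications in \cite{BK} concern two classes of graphs. In an \emph{antitree}, two vertices are adjacent exactly when they lie on consecutive spheres. A \emph{tree with complete spheres} arises from a spherically symmetric tree by making some of its spheres into complete graphs. Both classes are covered by a strengthening of condition (iii).

\begin{theorem}\label{t:swap}
Suppose that any two vertices on the same sphere are interchanged by a rooted automorphism. Then $\Delta$ has a spherical decomposition, and so does $A$ if the degree is bounded. This applies to all antitrees and all trees with complete spheres.
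\end{theorem}

Section~\ref{s:PC} recalls path commuting graphs and states the main results, which are proved in Section~\ref{s:proofs}. The two theorems above are deduced in Section~\ref{s:examples}.

\section{Path Commuting Graphs}\label{s:PC}

A step along an edge leads outward, leads inward, or stays in its sphere. Accordingly $A=E+E^*+V$, where for $x\in S_n$
\[
E\delta_x=\sum_{y\in S_{n+1},\,y\sim x}\delta_y,\qquad
E^*\delta_x=\sum_{y\in S_{n-1},\,y\sim x}\delta_y,\qquad
V\delta_x=\sum_{y\in S_{n},\,y\sim x}\delta_y,
\]
and $S_{-1}=\emptyset$. All products and commutators $[X,Y]=XY-YX$ are taken on $C_c(G)$. This is the algebraic direct sum of the finite dimensional spaces $\ell^2(S_n)$, so the computations below involve only finite matrices. For $k\ge0$ put
\[
F_k=E^{*k}E^k,\qquad B_k=E^kE^{*k},\qquad M_k=E^{*k}VE^k,
\]
and abbreviate $B=B_1=EE^*$. These operators are symmetric and preserve each $\ell^2(S_n)$.

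The entries of a product of factors $E,E^*,V$ count the paths whose steps have the prescribed types, where a path may repeat vertices. Thus $F_k$ counts the \emph{$k$-forward paths}, which take $k$ steps outward and then $k$ steps inward, and $B_k$ counts the \emph{$k$-backward paths}, which take the inward steps first. In \cite[Definition~2.4]{BK} it is required that the number of paths between two vertices be unchanged when a forward and a backward path are taken in the opposite order, and likewise for either of them and a step within the sphere. Entry by entry, this is the following definition.

\begin{definition}
The graph $G$ is \emph{path commuting} if
\begin{equation}\label{e:PC}
[F_k,B_l]=[V,F_k]=[V,B_l]=0\qquad\text{for all } k,l\ge0.
\end{equation}
It is \emph{strongly path commuting} if, moreover, the degree is constant on each sphere.
\end{definition}

None of these relations compares the edges inside one sphere with those inside another. The missing relation is
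\begin{equation}\label{e:L}
[V,M_k]=0\qquad\text{for all } k\ge1.
\end{equation}
It is again a statement about paths, since $M_k$ counts the $k$-forward paths with one extra step inserted within the outermost sphere.

\begin{theorem}\label{t:main}
(1.) Let $G$ be path commuting with bounded degree. Then $A$ has a spherical decomposition if and only if \eqref{e:L} holds.

(2.) Let $G$ be strongly path commuting. Then $\Delta$ has a spherical decomposition if and only if \eqref{e:L} holds.
\end{theorem}

Relation \eqref{e:L} is automatic if at most one sphere contains edges, because on each $\ell^2(S_n)$ one of $V$ and $M_k$ then vanishes. For such graphs, and in particular for bipartite ones, we recover the statement of \cite{BK} unchanged. The proof in \cite{BK} uses \eqref{e:L} tacitly, when it chooses common eigenvectors of $V$ and the $M_k$. Without \eqref{e:L} the following remains true.

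\begin{theorem}\label{t:block}
Let $G$ be path commuting with bounded degree and $H=A$, or let $G$ be strongly path commuting and $H=\Delta$. In a suitable orthonormal basis of functions supported on single spheres, $H$ is a direct sum of finite or infinite block Jacobi matrices. In each summand the blocks have one common finite size, consecutive diagonal blocks belong to consecutive spheres, and the blocks next to the diagonal are nonzero multiples of the identity.
\end{theorem}

Finally, we have \cite[Theorem~2.9]{BK}, with one hypothesis fewer.

\begin{theorem}\label{t:family}
A graph satisfying (i) and (ii) of Definition~\ref{d:family} is strongly path commuting. In particular, this holds for family preserving graphs.
\end{theorem}

\section{Proof of Theorems \ref{t:main}, \ref{t:block} and \ref{t:family}}\label{s:proofs}

Let $W$ be a symmetric operator on $C_c(G)$ that preserves each $\ell^2(S_n)$. We consider the condition
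\begin{equation}\label{e:C}
W\text{ and }B\text{ commute with all of }\ \cF=\{E^{*k}E^k,\ E^{*k}WE^k \mid k\ge0\}.
\end{equation}
Note that $\cF$ contains $W$ and $E^*E$ and is closed under $X\mapsto E^*XE$.

\begin{lemma}\label{l:basis}
Assume \eqref{e:C}. Then $\ell^2(G)$ has an orthonormal basis which is a disjoint union of finite or infinite \emph{chains} $\phi_0,\phi_1,\ldots$, whose members are supported on consecutive spheres and satisfy
\begin{equation}\label{e:chain}
E\phi_k=a_k\phi_{k+1},\qquad E^*\phi_k=a_{k-1}\phi_{k-1},\qquad W\phi_k=b_k\phi_k.
\end{equation}
Here $a_k>0$ if both $\phi_k$ and $\phi_{k+1}$ are present in the chain, and $a_k=0$ otherwise.
\end{lemma}

\begin{proof}
For $X,Y\in\cF$ we have
\begin{equation}\label{e:comm}
[E^*XE,E^*YE]=E^*(XBY-YBX)E=E^*B[X,Y]E.
\end{equation}
The members of $\cF$ with $k=0$ are $I$ and $W$, which commute with all of $\cF$. By \eqref{e:comm} and induction on the smaller of the two indices, any two members of $\cF$ commute.

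We now construct orthonormal bases $\Phi_n$ of $\ell^2(S_n)$ consisting of joint eigenvectors of $\cF$, starting with $\Phi_0=\{\delta_o\}$. Let $\Phi_n$ be given. It diagonalizes $E^*E$, so the vectors $E\phi$, $\phi\in\Phi_n$, are pairwise orthogonal and $E^*E\phi=\|E\phi\|^2\phi$. If $X\in\cF$, then $E^*XE\phi=\lambda\phi$ for some $\lambda$, and therefore
\begin{equation}\label{e:push}
\|E\phi\|^2\,XE\phi=XBE\phi=BXE\phi=\lambda E\phi.
\end{equation}
So the nonzero vectors $E\phi$ are again joint eigenvectors. Their orthogonal complement in $\ell^2(S_{n+1})$ is invariant under the commuting symmetric family $\cF$, and hence has an orthonormal basis of joint eigenvectors. Let $\Phi_{n+1}$ consist of these new vectors and the normalized nonzero $E\phi$.

Start a chain at $\delta_o$ and at each new vector, and continue it by $\phi\mapsto E\phi/\|E\phi\|$ as long as $E\phi\ne0$. These chains partition $\bigcup_n\Phi_n$. The formulas for $E$ and $W$ hold by construction, and the one for $E^*$ follows by transposing the matrix of $E$.
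\end{proof}

Both of our operators have the form $H=W\pm(E+E^*)$, with $W=V$ for $A$ and $W=D-V$ for $\Delta$.

\begin{proposition}\label{p:criterion}
On any rooted graph, $H\in\{A,\Delta\}$ has a spherical decomposition if and only if the corresponding $W$ satisfies \eqref{e:C}.
\end{proposition}

\begin{proof}
Assume \eqref{e:C}, and let the $\cH_r$ be the closed spans of the chains of Lemma~\ref{l:basis}. Along a chain,
\[
H\phi_k=b_k\phi_k\pm(a_k\phi_{k+1}+a_{k-1}\phi_{k-1}),
\]
and $a_k>0$ until the chain ends. Hence the Gram--Schmidt process applied to $\phi_0,H\phi_0,\ldots$ returns the chain, up to signs. Let $J_r$ be the closure of the restriction of $H$ to the linear span of the $r$-th chain. The linear span of all chains is $C_c(G)$, which is a core for $H$. So the closed symmetric operator $\bigoplus_rJ_r$ extends the selfadjoint operator $H$, and therefore equals it.

Conversely, let a spherical decomposition be given. Each $H\phi^r_k$ is a linear combination of the $\phi^r_j$, and these lie on distinct spheres. Comparing components on the spheres shows that $W\phi^r_k$, $E\phi^r_k$ and $E^*\phi^r_k$ are multiples of $\phi^r_k$, $\phi^r_{k+1}$ and $\phi^r_{k-1}$, respectively, with absent vectors read as $0$. Thus $B$ and all members of $\cF$ are diagonal in the basis $\{\phi^r_k\}$, which gives \eqref{e:C}.
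\end{proof}

To compare \eqref{e:C} with \eqref{e:PC} and \eqref{e:L}, we need one more commutator.

\begin{lemma}\label{l:BM}
If $G$ is path commuting, then $[B,M_k]=0$ for all $k\ge0$.
\end{lemma}

\begin{proof}
Put $T=E^k$, so that $T^*T=F_k$, $TT^*=B_k$ and $TBT^*=B_{k+1}$. By \eqref{e:PC},
\begin{align*}
TBM_k&=B_{k+1}VT=VB_{k+1}T=VTBF_k,\\
TM_kB&=B_kVTB=VB_kTB=VTF_kB,
\end{align*}
and the right hand sides agree. So $[B,M_k]$ maps into $\ker T$. It also maps into $\ran T^*=\ran F_k$, because $M_k$ does and $B$ commutes with $F_k$. These two spaces are orthogonal, so $[B,M_k]=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
We apply Proposition~\ref{p:criterion}. For $W=V$ the family $\cF$ consists of the $F_k$ and the $M_k$. By \eqref{e:PC} and Lemma~\ref{l:BM}, all commutators in \eqref{e:C} vanish, except possibly the $[V,M_k]$. This proves (1.).

For (2.), let $d_n$ be the degree on $S_n$, with $d_n=0$ if $S_n$ is empty. On $\ell^2(S_n)$ we have $W=d_nI-V$ and $E^{*k}WE^k=d_{n+k}F_k-M_k$. Again all commutators in \eqref{e:C} vanish, except possibly $[W,E^{*k}WE^k]=[V,M_k]$.
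\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:block}]
By \eqref{e:PC}, Lemma~\ref{l:basis} applies with $W=0$. Call two chains equivalent if they start on the same sphere and have the same weights $a_k$, and hence the same length. Each class is finite. By \eqref{e:chain}, for $j\ge1$,
\[
F_j\phi_k=(a_k\cdots a_{k+j-1})^2\phi_k,\qquad B_j\phi_k=(a_{k-1}\cdots a_{k-j})^2\phi_k.
\]
These eigenvalues determine how far the chain extends on either side of $\phi_k$, and their successive quotients determine its weights. So two basis vectors on $S_n$ lie in the same joint eigenspace of the $F_j$ and $B_j$ exactly when their chains are equivalent. By \eqref{e:PC}, $V$ preserves these eigenspaces, and so does $D-V$ in the strongly path commuting case. Hence $H$ does not couple inequivalent chains, and on each class it is block tridiagonal with off-diagonal blocks $\pm a_kI$. As in Proposition~\ref{p:criterion}, the direct sum of the closures of these matrices is a symmetric extension of $H$, and so equals $H$.
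\end{proof}

We turn to family preserving graphs. A rooted automorphism $\tau$ acts on functions by $U_\tau\delta_x=\delta_{\tau(x)}$, and $U_\tau$ commutes with $E$, $E^*$ and $V$. Let $\Gamma_m$ be the group of rooted automorphisms that fix $S_m$ pointwise. The next lemma merges \cite[Lemmas~3.3 and~3.4]{BK} and is proved by the same induction.

\begin{lemma}\label{l:orbit}
Assume (i) and (ii) of Definition~\ref{d:family}. If $x,y\in S_n$ are both at distance $|n-m|$ from some $z\in S_m$, then $y\in\Gamma_mx$.
\end{lemma}

\begin{proof}
We use induction on $|n-m|$, the case $n=m$ being trivial. Let $x'$ and $y'$ be the neighbors of $x$ and $y$ on shortest paths to $z$. They lie on the sphere next to $S_n$ in the direction of $S_m$, so $\sigma(x')=y'$ for some $\sigma\in\Gamma_m$ by induction. Now $\sigma(x)$ and $y$ share the neighbor $y'$. By (i) if $m>n$, and by (ii) if $m<n$, some $\tau\in\Gamma_m$ sends $\sigma(x)$ to $y$.
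\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:family}]
Taking $z=o$ in Lemma~\ref{l:orbit} shows that the rooted automorphisms act transitively on each sphere. In particular, the degree is constant on spheres.

Fix $n$, and let $X$ be the restriction to $\ell^2(S_n)$ of $F_k$ or $B_k$. Put $m=n+k$ or $m=n-k$ accordingly. We may assume $m\ge0$, since otherwise $X=0$. Then $X=T^*T$, where $T\colon\ell^2(S_n)\to\ell^2(S_m)$ is $E^k$ or $E^{*k}$. For $\tau\in\Gamma_m$ we have $U_\tau X=T^*U_\tau T=X$, so the function $X\delta_x$ is constant on the orbit $\Gamma_mx$. By Lemma~\ref{l:orbit} it vanishes off this orbit. By transitivity, the sum $c$ of its values does not depend on $x\in S_n$. Therefore
\begin{equation}\label{e:average}
X=c\,\Pi,
\end{equation}
where $\Pi$ is the average of the finite group of permutation matrices that $\Gamma_m$ induces on $S_n$. Each of these matrices commutes with $V$ and with all $F_l$ and $B_l$. Hence so does $X$, which proves \eqref{e:PC}.
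\end{proof}

For graphs without edges inside the spheres, a description of $F_k$ and $B_k$ that amounts to \eqref{e:average} appears in \cite[Section~3.1]{BL}, where it is used to study metric graphs.

\section{The star, antitrees and trees with complete spheres}\label{s:examples}

\begin{proof}[Proof of Theorem~\ref{t:star}]
All degrees are at most $6$. For odd $c$, the reflection $(i,n)\mapsto(c-i,n)$ preserves both matchings and so defines a rooted automorphism. The choice $c=2i+1$ interchanges the rays $i$ and $i+1$. This gives (iii) of Definition~\ref{d:family}. It also gives transitivity on $S_1$, which is (ii) for $n=1$. In all other instances of (i) and (ii) we have $x=y$. So $G_\star$ is family preserving, and it is strongly path commuting by Theorem~\ref{t:family}. However,
\[
VM_1\delta_{(0,1)}=V\delta_{(5,1)}=\delta_{(4,1)},\qquad
M_1V\delta_{(0,1)}=M_1\delta_{(1,1)}=\delta_{(2,1)}.
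\]
Thus \eqref{e:L} fails, and Theorem~\ref{t:main} excludes both decompositions.
\end{proof}

The last proof is Gelfand's classical trick; compare \cite[Section~5]{Te}.

\begin{proof}[Proof of Theorem~\ref{t:swap}]
Consider the algebra of operators on $C_c(G)$ that preserve each $\ell^2(S_n)$ and commute with every $U_\tau$. If $X$ belongs to it and $\tau$ interchanges $x,y\in S_n$, then the entries of $X$ satisfy $X(x,y)=X(\tau(x),\tau(y))=X(y,x)$. So every element equals its transpose, and $XY=(XY)^\top=YX$ for any two elements. The algebra contains $V$, $F_k$, $B_k$ and $M_k$, which gives \eqref{e:PC} and \eqref{e:L}. The degree is constant on spheres, so Theorem~\ref{t:main} applies.

In an antitree, the transposition of two vertices of a sphere is itself a rooted automorphism. In a spherically symmetric tree, distinct $x,y\in S_n$ lie in two branches issuing from their last common ancestor, and some isomorphism $f$ of these rooted branches sends $x$ to $y$. Use $f$ on the first branch, $f^{-1}$ on the second and the identity elsewhere. This map interchanges $x$ and $y$, and it remains an automorphism when spheres are made complete.
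\end{proof}

\end{document}
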